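# A short proof of the Basor–Widom theorem on Airy determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Basor–Widom asymptotic formula for $\det(I+f(\cdot/\alpha)K)$, where $K$ is the Airy kernel, under the original hypotheses. An exact formula for one commutator of rank two replaces the oscillatory-integral estimates of the original proof. No invertibility theory or analytic continuation is needed, and the constant term is computed rather than quoted. The argument also improves the error term from $o(1)$ to $O(\alpha^{-3/2})$.

## 1. Introduction

Let $K$ be the operator on $L^2(\mathbb R)$ with kernel
$$K(x,y)=\int_0^\infty \operatorname{Ai}(x+z)\operatorname{Ai}(z+y)\,dz,$$
and let $\mathcal S$ be the space of complex-valued Schwartz functions on $\mathbb R$.

**Theorem 1** (Basor and Widom [BW, Theorem 3.8 and §1]). *Let $f\in\mathcal S$ satisfy $1+f(x)\ne0$ for $x\le0$. Let $\ell$ be the continuous logarithm of $1+f$ on $(-\infty,0]$ that vanishes at $-\infty$, and put*
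$$k(u)=\frac1{2\pi}\int_{\mathbb R}e^{iu\xi}\,\ell(-\xi^2)\,d\xi,\qquad c_1=\frac1\pi\int_0^\infty\!\sqrt x\,\ell(-x)\,dx,\qquad c_2=\frac12\int_0^\infty\! u\,k(u)^2\,du .$$
*Then $f(\cdot/\alpha)K$ is trace class, and as $\alpha\to\infty$,*
$$\det\bigl(I+f(\cdot/\alpha)K\bigr)=\exp\{c_1\alpha^{3/2}+c_2+o(1)\}.$$

There is no smallness assumption on $f$, and $1+f$ may vanish on the positive axis. We also prove the following refinement.

**Theorem 2.** *The term $o(1)$ in Theorem 1 is $O(\alpha^{-3/2})$.*

### Previous work

The only proof of Theorem 1 that I know of is the original one, which is still the reference for the Airy case in the recent overview in [G2, §1]. It has five main parts.

1. An oscillatory-integral formula is derived for the kernel of the conjugated operator (Lemma 2.2 of [BW]).
2. That integral is estimated to give trace-norm convergence of an off-diagonal block, and again to give strong convergence (Lemmas 3.1 and 3.4).
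3. The invertibility criterion for Wiener–Hopf operators, uniform resolvent bounds and contour integration give a limit for functions of the operator (Lemmas 2.3, 3.5 and 3.6).
4. The constant $c_1$ is obtained from the oscillatory integral (Lemma 3.7), and $c_2$ from a quoted trace formula.
5. This proves the theorem for small symbols. An a priori bound and analytic continuation remove that restriction.

For Toeplitz and Bessel determinants there is a simpler algebraic method, due to Ehrhardt [E1] and Basor–Ehrhardt [BE]. Exact formulas are known for the sine, Bessel and confluent hypergeometric kernels; see [Bu, G1, G2] and the references there. Related central limit theorems concern Airy counting statistics [So], fermions in confining potentials [DL], and mesoscopic statistics of orthogonal polynomial ensembles [BD, L]. These results do not contain Theorem 1.

### What is new

After an Airy transform and a dilation, $K$ becomes the projection $P$ onto a half-line, and $x/\alpha$ becomes $d^2/du^2-hu$ with $h=\alpha^{-3/2}$. The main observation is that *the perturbation $hu$ commutes with $P$*. This gives an exact rank-two formula, (5) below, for the commutator of $P$ with the resolvent. The limit $h\to0$ can be read off from that formula, and a Fourier series extends it to all symbols. This replaces parts 1 and 2.

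Parts 3 and 5 are avoided by Ehrhardt's device [E1, BE] of multiplying by the exponential of the compressed logarithm. Both constants in part 4 are computed directly. The proof of Theorem 1 occupies §§2–5 and assumes no result from [BW]. Section 6 is needed only for Theorem 2, which I have not seen in the literature.

Several other ideas are borrowed. The Airy transform, the scaling and the rank-one integral in §4 come from [BW]. The evaluation of $c_2$ is a proof of the Pincus–Helton–Howe formula in Ehrhardt's form [E2]. Treating resolvents before general test functions is familiar from [BD], and the rank two reflects the integrable form of the Airy kernel [TW].

### Notation and standard facts

Inner products are linear in the first argument, $(p\otimes q)g=\langle g,q\rangle p$, and $\|\cdot\|_1$ is the trace norm. The letter $C$ denotes constants that may depend on the symbol.

**Determinants** [GK, Ch. IV; Si, Ch. 3]. The Fredholm determinant is multiplicative, and it is Lipschitz on bounded sets in trace norm. For $Y$ trace class and $Z$ bounded, $\det(I+YZ)=\det(I+ZY)$ and $\det e^Y=e^{\operatorname{tr}Y}$. If $F(t)$ is invertible and $F(t)-I$ is $C^1$ in trace norm, then Jacobi's formula $(\det F)'=\det F\cdot\operatorname{tr}(F^{-1}F')$ holds.

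**The Airy function** [DLMF, §§9.2, 9.5, 9.7]. The function $\operatorname{Ai}$ is real and bounded, has Fourier transform $e^{i\xi^3/3}$, and satisfies $\operatorname{Ai}''(x)=x\operatorname{Ai}(x)$. As $x\to+\infty$, both $\operatorname{Ai}(x)$ and $\operatorname{Ai}'(x)$ decay exponentially, and with $\omega=\frac23x^{3/2}-\frac\pi4$,
$$\operatorname{Ai}(-x)=\pi^{-1/2}x^{-1/4}(\cos\omega+o(1)),\qquad \operatorname{Ai}'(-x)=\pi^{-1/2}x^{1/4}(\sin\omega+o(1)).\tag{1}$$

**Convergence.** A uniformly bounded family $Y_h$ converges *∗-strongly* to $Y_0$ if $Y_h\to Y_0$ and $Y_h^*\to Y_0^*$ strongly. Products and exponentials preserve this convergence. Moreover,
$$\left.\begin{array}{r}Y_h\to Y_0,\ Z_h\to Z_0\ \ \ast\text{-strongly}\\ J_h\to J_0\ \text{ in trace norm}\end{array}\right\}\ \Longrightarrow\ \|Y_hJ_hZ_h-Y_0J_0Z_0\|_1\to0.\tag{2}$$
Indeed, by finite-rank approximation it suffices to take $J_h=J_0=p\otimes q$, and then $Y_hJ_hZ_h=Y_hp\otimes Z_h^*q$.

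## 2. Change of variables

Let $\alpha\ge1$ and $h=\alpha^{-3/2}$. Let $P$ be multiplication by the indicator of $(0,\infty)$, and let $Q=I-P$.

The Airy transform $(\mathcal Ag)(x)=\int\operatorname{Ai}(x+y)g(y)\,dy$ is a reflection followed by the Fourier multiplier $e^{i\xi^3/3}$. It is therefore unitary and maps $\mathcal S$ onto $\mathcal S$. Its kernel is real and symmetric, so $K=\mathcal AP\mathcal A^*$. Composing $\mathcal A$ with a unitary dilation, which commutes with $P$, gives the unitary operator
$$(Tg)(x)=\int_{\mathbb R} e_x(u)g(u)\,du,\qquad e_x(u)=\alpha^{-1/4}\operatorname{Ai}(x+\alpha^{-1/2}u).$$
It satisfies $T\mathcal S=\mathcal S$ and $K=TPT^{-1}$.

Define the self-adjoint operator $X_h=T^{-1}(x/\alpha)T$. Then
$$T^{-1}f(\cdot/\alpha)K\,T=f(X_h)P.\tag{3}$$
The Airy equation gives $e_x''-hu\,e_x=(x/\alpha)e_x$. Integrating by parts, we obtain
$$X_hg=g''-hug\qquad(g\in\mathcal S),$$
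where $u$ also denotes multiplication by the variable. Accordingly we set $X_0=d^2/du^2$, the Fourier multiplier $-\xi^2$.

## 3. The commutator

**Lemma 3.** *Let $\varphi\in\mathcal S$. Then $[P,\varphi(X_h)]$ is trace class for $0\le h\le 1$. As $h\to0$,*
$$\varphi(X_h)\to\varphi(X_0)\ \ \ast\text{-strongly},\qquad [P,\varphi(X_h)]\to[P,\varphi(X_0)]\ \text{ in trace norm}.$$

*Proof.* We first prove these assertions for the resolvent $R_h=(i-X_h)^{-1}$. Both $R_h$ and $R_h^*$ have norm at most 1. They preserve $\mathcal S$, as one sees by applying $T$, or the Fourier transform if $h=0$. For $g\in\mathcal S$,
$$R_0g-R_hg=hR_huR_0g,\qquad R_0^*g-R_h^*g=hR_h^*uR_0^*g.\tag{4}$$
Hence $R_h\to R_0$ ∗-strongly.

The kernel of $R_0$ is $e^{-\kappa|u-v|}/(2\kappa)$ with $\kappa=e^{i\pi/4}$. When $u$ and $v$ have opposite signs, $|u-v|=|u|+|v|$. So $[P,R_0]$ has kernel
$$\frac1{2\kappa}\,(\mathbf 1_{u>0}-\mathbf 1_{v>0})\,e^{-\kappa|u|}e^{-\kappa|v|}.$$
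Thus $[P,R_0]=p_1\otimes q_1+p_2\otimes q_2$, where the $p_j$ and $q_j$ are bounded and decay exponentially.

For $a,b\in\mathcal S$ we have
$$\bigl\langle[P,R_h](i-X_h)a,\ (-i-X_h)b\bigr\rangle=\langle PX_ha,b\rangle-\langle Pa,X_hb\rangle .$$
*The right side does not depend on $h$*, because $u$ commutes with $P$. So the left side equals its value at $h=0$, for the same $a$ and $b$. Taking $a=R_hg$ and $b=R_h^*\tilde g$ with $g,\tilde g\in\mathcal S$, we get
$$\langle[P,R_h]g,\tilde g\rangle=\bigl\langle[P,R_0](g-huR_hg),\ \tilde g-huR_h^*\tilde g\bigr\rangle .$$
Since $up_j$ and $uq_j$ lie in $L^2$, this says that
$$[P,R_h]=\sum_{j=1}^2\,(p_j-hR_h\,up_j)\otimes(q_j-hR_h^*\,uq_j).\tag{5}$$
In particular, $\|[P,R_h]-[P,R_0]\|_1\le Ch$.

To pass to $\varphi$, use the unitary operators $U_h=(X_h+i)(X_h-i)^{-1}=I-2iR_h$. We have just shown that $U_h\to U_0$ ∗-strongly and that $[P,U_h]\to[P,U_0]$ in trace norm.

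Substitute $x=\cot(\theta/2)$, so that $(x+i)/(x-i)=e^{i\theta}$. The operator $d/d\theta=-\frac12(1+x^2)\,d/dx$ preserves $\mathcal S$, so $\varphi$ becomes a smooth $2\pi$-periodic function of $\theta$. Its Fourier coefficients $\gamma_n$ decrease rapidly, and
$$\varphi(X_h)=\sum_{n\in\mathbb Z}\gamma_nU_h^n .\tag{6}$$
This gives the ∗-strong convergence. Finally, for $n>0$,
$$[P,U_h^n]=\sum_{j=0}^{n-1}U_h^j[P,U_h]U_h^{n-1-j},\qquad [P,U_h^{-n}]=-U_h^{-n}[P,U_h^n]U_h^{-n}.\tag{7}$$
So for every $n\in\mathbb Z$ the operator $[P,U_h^n]$ has trace norm at most $C|n|$, and by (2) it converges to $[P,U_0^n]$ in trace norm. Since $\sum|n\gamma_n|<\infty$, the lemma follows from (6). ∎

## 4. The trace

**Lemma 4.** *Let $\varphi\in\mathcal S$ and $0<h\le 1$. Then $P\varphi(X_h)P$ is trace class, and*
$$\operatorname{tr}P\varphi(X_h)P=\frac{\alpha^{3/2}}{\pi}\int_0^\infty\!\sqrt x\,\varphi(-x)\,dx+O(h).$$
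*If $\varphi$ vanishes on $(-\infty,0]$, then $\|P\varphi(X_h)P\|_1=O(h)$.*

*Proof.* Put
$$\rho(x)=\|Pe_x\|^2=\int_x^\infty\operatorname{Ai}(y)^2\,dy=\operatorname{Ai}'(x)^2-x\operatorname{Ai}(x)^2 .$$
The last equality follows by differentiation and the Airy equation, as does the identity
$$\rho'''=4x\rho'-2\rho.\tag{8}$$
The function $\rho$ decays exponentially at $+\infty$, and (1) gives $\rho(-x)\sim\sqrt x/\pi$ as $x\to+\infty$. Its derivatives grow at most polynomially.

By the definition of $X_h$,
$$P\varphi(X_h)P=\int_{\mathbb R}\varphi(x/\alpha)\,Pe_x\otimes Pe_x\,dx .$$
This operator therefore has trace norm at most $\int|\varphi(x/\alpha)|\rho(x)\,dx<\infty$. If $\varphi$ vanishes on $(-\infty,0]$, then $|\varphi(x)|\le Cx^2$, and this bound is $O(\alpha^{-2})=O(h)$.

The trace is $\int\varphi(x/\alpha)\rho(x)\,dx=\alpha^{3/2}m(\alpha)$, where
$$m(\alpha)=\int_{\mathbb R}\varphi(x)\rho_\alpha(x)\,dx,\qquad\rho_\alpha(x)=\alpha^{-1/2}\rho(\alpha x).$$
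Since $0\le\rho_\alpha(x)\le C(1+|x|)^{1/2}$, dominated convergence gives $m(\infty)=\pi^{-1}\int_0^\infty\sqrt x\,\varphi(-x)\,dx$. Equation (8) says that $\partial_\alpha\rho_\alpha=\frac14\alpha^{-4}\partial_x^3\rho_\alpha$. Hence
$$m'(\alpha)=-\tfrac14\alpha^{-4}\int_{\mathbb R}\varphi'''(x)\rho_\alpha(x)\,dx=O(\alpha^{-4}),$$
and so $m(\alpha)=m(\infty)+O(\alpha^{-3})$. ∎

## 5. Proof of Theorem 1

By Lemmas 3 and 4, $f(X_h)P=Pf(X_h)P-[P,f(X_h)]P$ is trace class. By (3), so is $f(\cdot/\alpha)K$.

The logarithm $\ell$ extends smoothly a little to the right of 0. Multiplying it by a smooth cutoff gives $\varphi\in\mathcal S$ with $\varphi=\ell$ on $(-\infty,0]$. Then
$$1+f=e^\varphi+r,\qquad r\in\mathcal S,\qquad r=0\ \text{ on }(-\infty,0].$$
We regard operators of the form $PYP$ as acting on $L^2(0,\infty)$, where $P$ is the identity. For $0\le h\le1$ put
$$A_h=\varphi(X_h),\qquad B_h=PA_hP,\qquad E_h=e^{-B_h}Pe^{A_h}P.$$
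Note that $\|B_h\|\le\|A_h\|\le\|\varphi\|_\infty$.

**Step 1: removing the leading term.** By (3), the determinant in the theorem equals $\det(P+Pf(X_h)P)$. Multiplying by $\det e^{-B_h}=e^{-\operatorname{tr}B_h}$ shows that
$$\det\bigl(I+f(\cdot/\alpha)K\bigr)=e^{\operatorname{tr}B_h}\,\det\bigl(E_h+e^{-B_h}Pr(X_h)P\bigr).\tag{9}$$
By Lemma 4, $\operatorname{tr}B_h=c_1\alpha^{3/2}+O(h)$, and the term containing $r$ has trace norm $O(h)$. It remains to show that $E_h-E_0\to0$ in trace norm and that $\det E_0=e^{c_2}$.

**Step 2: the limit.** Differentiate $e^{-tB_h}Pe^{tA_h}P$ with respect to $t$, and use $PA_h-PA_hP=P[P,A_h]$. This gives
$$E_h=P+\int_0^1e^{-tB_h}P\,[P,A_h]\,e^{tA_h}P\,dt\qquad(0\le h\le1).\tag{10}$$
By Lemma 3 and (2), the integrand is uniformly bounded in trace norm, and for each $t$ it converges in trace norm to its value at $h=0$. So $E_0-P$ is trace class and $\|E_h-E_0\|_1\to0$.

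**Step 3: the constant.** The operator $A_0$ is the Fourier multiplier $\ell(-\xi^2)$, that is, convolution with the even Schwartz function $k$. Write $A_0=A_++A_-$, where $A_\pm$ is convolution with $k(u)\mathbf 1_{\pm u>0}$, and put $B_\pm=PA_\pm P$.

The operators $A_+$ and $A_-$ commute, and $QA_+P=PA_-Q=0$. Therefore
$$Pe^{A_0}P=Pe^{A_-}e^{A_+}P=e^{B_-}e^{B_+},\qquad [B_-,B_+]=(PA_+Q)(QA_-P).$$
The last two factors are Hilbert–Schmidt, so
$$\operatorname{tr}[B_-,B_+]=\int_0^\infty\!\!\int_{-\infty}^0k(u-v)k(v-u)\,dv\,du=\int_0^\infty u\,k(u)^2\,du=2c_2 .$$

Let $F(t)=e^{-tB_0}e^{tB_-}e^{tB_+}$, so that $F(0)=P$ and $F(1)=E_0$. Since $B_0=B_-+B_+$,
$$F^{-1}F'=e^{-tB_+}\bigl(B_+-e^{-tB_-}B_+e^{tB_-}\bigr)e^{tB_+}=\int_0^te^{-tB_+}e^{-sB_-}[B_-,B_+]\,e^{sB_-}e^{tB_+}\,ds .$$
The right side is continuous in trace norm and has trace $2c_2t$. Thus $F-P$ is $C^1$ in trace norm, and Jacobi's formula gives $\det F(t)=e^{c_2t^2}$. Hence $\det E_0=e^{c_2}$, and Theorem 1 is proved. ∎

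## 6. Proof of Theorem 2

The errors in Step 1 are already $O(h)$. The determinant is locally Lipschitz and $e^{c_2}\ne0$, so by (9) it suffices to prove that $\|E_h-E_0\|_1=O(h)$. We do this by making (2) quantitative.

Let $H$ be the space of functions with finite norm $\|g\|_H=\|g\|+\|ug\|$. The space $\mathcal S$ is dense in $H$. For a family $Y=(Y_h)_{0\le h\le1}$ of operators on $L^2(\mathbb R)$, put
$$N(Y)=\max\Bigl\{\sup_h\|Y_h\|,\ \|Y_0\|_{H\to H}\Bigr\}+\sup_{h>0}h^{-1}\|Y_h-Y_0\|_{H\to L^2}.$$
This quantity is countably subadditive, and $N(P)=1$. It is also submultiplicative, because
$$Y_hZ_h-Y_0Z_0=Y_h(Z_h-Z_0)+(Y_h-Y_0)Z_0 .$$

By (5), $[P,U_h]$ differs from $-2i\sum_jp_j\otimes q_j$ by $O(h)$ in trace norm. Since $p_j,q_j\in H$ and $Y_h(p_j\otimes q_j)Z_h=Y_hp_j\otimes Z_h^*q_j$, we obtain
$$\bigl\|Y_h[P,U_h]Z_h-Y_0[P,U_0]Z_0\bigr\|_1\le Ch\,N(Y)\,N(Z^*).\tag{11}$$

The operator $U_0^n$ is a Fourier multiplier of modulus one whose derivative is $O(|n|)$. Hence $\|U_0^n\|_{H\to H}\le C(1+|n|)$. In particular $R_0$ and $R_0^*$ are bounded on $H$, so (4) gives $\|U_h^{\pm1}-U_0^{\pm1}\|_{H\to L^2}\le Ch$. The identity
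$$U_h^n-U_0^n=\sum_{j=0}^{n-1}U_h^{n-1-j}(U_h-U_0)U_0^j\qquad(n>0)$$
and its analogue for $U^{-1}$ now show that $N(U^n)\le C(1+n^2)$ for all $n\in\mathbb Z$. By (6), $N(A)$ and $N(A^*)$ are finite. Consequently $N(e^{-tB}P)$ and $N(Pe^{tA^*})$ are bounded for $0\le t\le1$.

Insert (6) and (7) into (10). The coefficient of $\gamma_n$ in the integrand is a sum of $|n|$ terms $\pm Y_h[P,U_h]Z_h$, where
$$Y_h=e^{-tB_h}PU_h^{j},\qquad Z_h=U_h^{j'}e^{tA_h}P,\qquad |j|,|j'|\le|n|.$$
Applying (11) to each term gives
$$\|E_h-E_0\|_1\le Ch\sum_{n\in\mathbb Z}|\gamma_n|\,|n|\,(1+n^2)^2=O(h).$$
Since $h=\alpha^{-3/2}$, this proves Theorem 2. ∎
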